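\documentclass[11pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\def\R{\mathbb R}
\def\RP{\mathbb {RP}}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\title[A short proof of the Marques--Neves theorem]{A short proof of the Marques--Neves theorem on infinitely many minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marques and Neves proved that a closed Riemannian manifold of dimension $3\leq n+1\leq 7$ contains either $n+1$ disjoint closed embedded minimal hypersurfaces or infinitely many closed embedded minimal hypersurfaces. This settled Yau's conjecture in positive Ricci curvature. We give a short proof of their theorem. The central step, in which two consecutive min-max values coincide, is handled by shrinking the metric on a small ball. From the theory of minimal hypersurfaces we quote only a regularity theorem and a compactness theorem.
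\end{abstract}

\maketitle

\section{Introduction}

Min-max methods entered geometry through the search for closed geodesics. Birkhoff \cite{birkhoff} used them to find one on every Riemannian two-sphere, and Lusternik and Schnirelmann \cite{lusternik} to find three simple ones. A principle from the latter work will be important here: when two consecutive min-max values agree, there should be infinitely many critical points.

For the area functional, the theory of Almgren and Pitts \cite{pitts}, completed by Schoen and Simon \cite{schoen-simon}, produces one closed embedded minimal hypersurface in each closed manifold of dimension between three and seven. Yau \cite{yau} conjectured that every closed three-manifold contains infinitely many closed immersed minimal surfaces. Marques and Neves \cite{marques-neves} confirmed this for positive Ricci curvature by means of the following dichotomy. The purpose of this paper is to give a simpler proof of it.

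\subsection{Main Theorem}\label{main.thm}
{\em Let $(M^{n+1},g)$ be a closed Riemannian manifold with $3\leq n+1\leq 7$. At least one of the following holds:
\begin{itemize}
\item[(i)] $M$ contains $n+1$ pairwise disjoint, connected, smooth, closed, embedded minimal hypersurfaces;
\item[(ii)] $M$ contains infinitely many connected, smooth, closed, embedded minimal hypersurfaces.
\end{itemize}
}

\medskip

Frankel's theorem \cite{frankel} rules out (i) when the Ricci curvature is positive. Hence, as in \cite{marques-neves}:

\subsection{Corollary}
{\em Every such $(M,g)$ contains at least $n+1$ connected, smooth, closed, embedded minimal hypersurfaces. It contains infinitely many if any two of them intersect, and in particular if $g$ has positive Ricci curvature.}

\medskip

Yau's conjecture was later proved for generic metrics by Irie, Marques and Neves \cite{irie-marques-neves}, and for all metrics by Song \cite{song}. Song's theorem is stronger than the Main Theorem, and its proof builds on \cite{marques-neves}. In another direction, Guaraco \cite{guaraco} showed that the Almgren--Pitts construction can be replaced by min-max for the Allen--Cahn energy. Gaspar and Guaraco \cite{gaspar-guaraco} developed the multiparameter version of this approach, and in \cite{gaspar-guaraco-weyl} they used it to reprove the generic case of the conjecture. We work in their framework.

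\subsection{Overview of the proof:}
The Allen--Cahn energy is an even $C^2$ function on a Hilbert space. Its min-max values give, in the sharp interface limit, numbers $\ell_1(g)\leq \ell_2(g)\leq\dots$ that we call widths. We prove three facts about them.
\begin{itemize}
\item[(a)] Each $\ell_p(g)$ is the area, counted with multiplicities, of a disjoint union of minimal hypersurfaces of index at most $p$ (Section \ref{families}).
\item[(b)] We have $\ell_p(g)\leq Cp^{\frac1{n+1}}$ (Section \ref{upper}).
\item[(c)] If $\ell_p(g)=\ell_{p+1}(g)$ for some $p$, then there are infinitely many minimal hypersurfaces (Section \ref{equality}).
\end{itemize}
This plan is that of Marques and Neves, and so is the count that concludes the proof in Section \ref{proof.main}.

The main change is in (c). In \cite{marques-neves} one takes an optimal sequence of discrete sweepouts, removes the parts close to the known minimal hypersurfaces, and runs Pitts's combinatorial deformation on the varying subcomplexes that remain. Interpolation theorems are needed to carry the cohomological information back and forth between discrete and continuous maps.

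We deform the metric instead. If there are only finitely many minimal hypersurfaces, some ball avoids all of them. Let $g_t$ be obtained by shrinking $g$ slightly on that ball. The members of a $(p+1)$-sweepout that bisect the ball form a $p$-sweepout, and each of them has a definite amount of energy in the ball. Therefore
$$\ell_p(g_t)<\ell_{p+1}(g)\quad\mbox{for all }t>0.$$
If $\ell_p(g)=\ell_{p+1}(g)$, this says that the $p$-th width moves. It can only do so if a minimal hypersurface of $g_t$ with bounded area and index enters the region where the metric has changed. Letting $t\to0$ gives a minimal hypersurface of $g$ there, a contradiction.

The proof thus needs no discrete sweepouts, interpolation, pull-tight or almost minimizing varifolds. A covering by balls also takes the place of the bend-and-cancel construction in (b). Apart from textbook material we use only the two theorems stated in Section \ref{allen.cahn}. They are deep, and they play the part that the regularity theory of Pitts and Schoen--Simon plays in \cite{marques-neves}. Neither of them involves min-max or asserts the existence of any solution, and we use no result of \cite{marques-neves}.

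\subsection{Remark:}
Facts (a) and (b) are known for the Allen--Cahn energy \cite{gaspar-guaraco, gaspar}, and (b) goes back to Gromov \cite{gromov} and Guth \cite{guth}. We include direct proofs of both. The idea of forcing a minimal hypersurface into an open set by a local deformation that moves a width is due to Irie, Marques and Neves \cite{irie-marques-neves}, who rely on the Weyl law. In the last section of \cite{song-dichotomy}, Song replaces the Weyl law by a Lusternik--Schnirelmann argument, and this is the closest precedent for Proposition \ref{gap}. Those arguments produce hypersurfaces for perturbed metrics. What we add is that an equality $\ell_p=\ell_{p+1}$ makes one fixed width move under arbitrarily small deformations, so that compactness brings us back to the given metric. We have not found this proof of (c) in the literature.

\section{The Allen--Cahn energy}\label{allen.cahn}

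\subsection{Basic notation}
From now on $M$ is a closed manifold of dimension $n+1$, with $2\leq n\leq 6$. We may assume that it is connected. It need not be orientable. A {\em minimal hypersurface} is always connected, smooth, closed and embedded, and it may be one-sided. Its area is denoted by $|\Sigma|_g$, and its index is the Morse index with respect to normal variations.

We use the double-well potential
$$W(s)=\frac{(1-s^2)^2}{1+s^2}=s^2-3+\frac{4}{1+s^2},\qquad\mbox{and we set}\quad \sigma=\int_{-1}^1\sqrt{2W(s)}\,ds.$$
The only critical points of $W$ are the nondegenerate minima $\pm1$ and the local maximum $0$, where $W(0)=1$. This choice is convenient because $W''$ is bounded.

Let $X$ be the Sobolev space $H^1(M)$, whose topology does not depend on the metric. For $\e>0$, $u\in X$ and $B\subset M$ open, put
$$E_{\e,g}(u;B)=\int_B\Big(\frac\e2|\nabla u|^2+\frac{W(u)}{\e}\Big)\,dV_g,\qquad E_{\e,g}(u)=E_{\e,g}(u;M).$$
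The function $E_{\e,g}:X\to[0,\infty)$ is even and of class $C^2$. Its sublevel sets are bounded, and $E_{\e,g}(0)=\vol(M)/\e$. A critical point $u$ is a smooth solution of $\e^2\Delta u=W'(u)$, and testing this equation with $(\pm u-1)_+$ shows that $|u|\leq 1$. The {\em index} of $u$ is the largest dimension of a subspace on which $E''_{\e,g}(u)$ is negative definite.

The first result we quote is due to Hutchinson--Tonegawa \cite{hutchinson-tonegawa}, Tonegawa--Wickramasekera \cite{tonegawa-wickramasekera} and Guaraco \cite[Theorem A]{guaraco}. The bound for the index of the limit is due to Gaspar \cite[Theorem A]{gaspar}, and in the two-sided case to Hiesmayr \cite{hiesmayr}. The full statement can be found in the introduction of \cite{gaspar}.

\subsection{Theorem}\label{regularity}
{\em Let $\e_k\to0$, and let $u_k$ be critical points of $E_{\e_k,g}$ of index at most $p$ whose energies converge to a finite limit. Then there are pairwise disjoint minimal hypersurfaces $\Sigma_1,\dots,\Sigma_l$ of $(M,g)$, $l\geq 0$, each of index at most $p$, and positive integers $m_1,\dots,m_l$ such that
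$$\lim_{k\to\infty}E_{\e_k,g}(u_k)=\sigma\sum_{j=1}^l m_j|\Sigma_j|_g.$$}

The second is Sharp's compactness theorem \cite[Theorems 2.3 and A.6]{sharp}, in its version for converging metrics.

\subsection{Theorem}\label{compactness}
{\em Let $g_k$ be metrics on $M$ that converge smoothly to $g$, and let $\Sigma_k$ be minimal hypersurfaces of $(M,g_k)$ with uniformly bounded area and index. Then a subsequence converges to a minimal hypersurface of $(M,g)$, both as varifolds (with some multiplicity) and in the Hausdorff distance.}

\medskip

As usual, the Hausdorff convergence follows from the varifold convergence and the monotonicity formula.

\section{Min-max families}\label{families}

We use singular cohomology with $\Z_2$ coefficients. A set $A\subset X\setminus\{0\}$ is {\em symmetric} if $A=-A$. In that case $A\to A/\pm$ is a double cover, and we denote its class by $\lambda\in H^1(A/\pm)$.

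\subsection{Definition}
A symmetric set $A$ is a {\em $p$-sweepout} if $\lambda^p\neq0$ in $H^p(A/\pm)$. Writing $\mathcal P_p$ for the family of all $p$-sweepouts, we define
$$c_p(\e,g)=\inf_{A\in\mathcal P_p}\,\sup_{u\in A}E_{\e,g}(u),\qquad \ell_p(g)=\frac1\sigma\limsup_{\e\to0}c_p(\e,g).$$

Since $\mathcal P_{p+1}\subset\mathcal P_p$, we have $\ell_p(g)\leq\ell_{p+1}(g)$. The following properties of sweepouts are standard.

\subsection{Lemma}\label{topology}
{\em
\begin{itemize}
\item[(i)] A symmetric set is a $p$-sweepout if it receives an odd continuous map from $S^p$ or from a $p$-sweepout.
\item[(ii)] Every $p$-sweepout contains a compact $p$-sweepout.
\item[(iii)] Let $U,V$ be open symmetric sets with $U\cup V\in\mathcal P_{p+1}$. If there is an odd continuous function $U\to\R\setminus\{0\}$, then $V\in\mathcal P_p$.
\end{itemize}
}

\begin{proof}
Odd maps pull $\lambda$ back to $\lambda$, and $\lambda^p\neq0$ on $\RP^p$. This gives (i). For (ii), take a singular cycle on which $\lambda^p$ is nonzero and lift its support.

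In (iii), put $Y=(U\cup V)/\pm$. The sign of the given function trivializes the cover over $U/\pm$, so $\lambda$ comes from $H^1(Y,U/\pm)$. If $V\notin\mathcal P_p$, then $\lambda^p$ comes from $H^p(Y,V/\pm)$. By the relative cup product \cite[p.~209]{hatcher}, $\lambda^{p+1}$ then comes from $H^{p+1}(Y,Y)=0$, a contradiction.
\end{proof}

The next proposition is a classical fact of critical point theory (compare \cite[Theorem 3.3]{gaspar-guaraco}). We derive it from Morse theory in finite dimensions.

\subsection{Proposition}\label{critical}
{\em If $c_p(\e,g)<E_{\e,g}(0)$, then $E_{\e,g}$ has a critical point with energy $c_p(\e,g)$ and index at most $p$.}

\begin{proof}
Write $E=E_{\e,g}$ and $c=c_p(\e,g)$. Let $X_k$ be the span of the first $k$ eigenfunctions of the Laplacian, and let $\pi_k:X\to X_k$ be the orthogonal projection. Fix $\delta>0$ with $c+4\delta<E(0)$, and a compact $p$-sweepout $A$ on which $E<c+\delta$. The maps $\pi_k$ converge to the identity uniformly on $A$, so there is $k>1/\delta$ with $E<c+\delta$ on $\pi_k(A)$. In particular $\pi_k(A)$ omits $0$, and it is a $p$-sweepout.

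The energy is a smooth function on the flat manifold $(X_k\setminus\{0\})/\pm$, and there the set $\{E\leq c+4\delta\}$ is compact. Choose a Morse function $f$ on this manifold with $\|f-E\|_{C^2}<\delta$, and regular values
$$a\in(c-3\delta,c-2\delta),\qquad b\in(c+2\delta,c+3\delta).$$
The set $\{f\leq b\}$ is compact and contains $\pi_k(A)/\pm$, so $\lambda^p\neq0$ on it. On $\{f\leq a\}$ we have $E<c-\delta$, so $\lambda^p=0$ there. Hence $H^p(\{f\leq b\},\{f\leq a\})\neq0$, and by Morse theory $f$ has a critical point of index $p$ in $\{a<f<b\}$. It lifts to a point $u_\delta\in X_k$ such that $|E(u_\delta)-c|<4\delta$ and
\begin{align}
|E'(u_\delta)v|&\leq\delta\|v\|&&\mbox{for all }v\in X_k,\label{first}\\
E''(u_\delta)(v,v)&\geq-\delta\|v\|^2&&\mbox{on a subspace of codimension $p$ in }X_k.\label{second}
\end{align}

Now let $\delta\to0$, so that $k=k(\delta)\to\infty$. Along a subsequence, $u_\delta$ converges to some $u$ weakly in $X$ and strongly in $L^2$. Take $v=u_\delta-\pi_ku$ in \eqref{first}. These functions are bounded in $X$ and tend to $0$ in $L^2$, while $W'(u_\delta)$ is bounded in $L^2$. It follows that $\int|\nabla u_\delta|^2\to\int|\nabla u|^2$, and so $u_\delta\to u$ strongly in $X$. Thus $E(u)=c$, and $E'(u)=0$ by \eqref{first}. If $E''(u)$ were negative definite on a subspace $Y$ of dimension $p+1$, then for small $\delta$ the subspace $\pi_kY$ would have dimension $p+1$ and would contradict \eqref{second}.
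\end{proof}

\subsection{Theorem}\label{realized}
{\em If $\ell_p(g)<\infty$, then
$$\ell_p(g)=m_1|\Sigma_1|_g+\dots+m_l|\Sigma_l|_g$$
for some $l\geq0$, positive integers $m_j$, and pairwise disjoint minimal hypersurfaces $\Sigma_j$ of $(M,g)$ of index at most $p$.}

\begin{proof}
Choose $\e_k\to0$ with $c_p(\e_k,g)\to\sigma\ell_p(g)$. Since $E_{\e_k,g}(0)\to\infty$, Proposition \ref{critical} provides critical points for all large $k$. Apply Theorem \ref{regularity} to them.
\end{proof}

\section{Upper bounds}\label{upper}

\subsection{Theorem}\label{upper.bound}
{\em There is a constant $C=C(M,g)$ such that $\ell_p(g)\leq Cp^{\frac1{n+1}}$ for every $p\in\N$.}

\medskip

Like Guth \cite{guth}, we use the sign of a polynomial of degree $p$ in an auxiliary function $f$. We let $f$ be discontinuous, so that it runs through $p$ small balls one after another. Each interface then lies in at most $2p$ small spheres. Sweeping out small pieces in succession is a familiar device; see for example \cite{glynn-adey-liokumovich}.

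\begin{proof}
Below, $C$ denotes constants that depend only on $(M,g)$. A maximal $r$-separated set in $M$ has at most $\max\{1,Cr^{-(n+1)}\}$ points. Hence $M$ is covered by $p$ open balls $B_r(x_1),\dots,B_r(x_p)$ of radius $r=Cp^{-\frac1{n+1}}$. Let $\rho_j$ be the distance to $x_j$. The Jacobian of the exponential map is uniformly bounded on vectors of length at most the diameter of $M$, so
\begin{equation}\label{shell}
\vol\{\rho_j\in I\}\leq C\,|I|\,r^n\quad\mbox{for every interval }I\subset[0,2r].
\end{equation}

Let $Z=\bigcup_j\{\rho_j=r\}$. For $x\notin Z$, let $j(x)$ be the first index $j$ with $\rho_j(x)<r$, and set
$$f(x)=\rho_{j(x)}(x)+3r\,j(x).$$
The index $j(x)$ is locally constant on $M\setminus Z$, so $f$ is locally $1$-Lipschitz there. By \eqref{shell}, $Z$ and the level sets of $f$ have measure zero.

Fix $0<\e<r$. For $a=(a_0,\dots,a_p)\in S^p$ let $P_a(s)=a_0+a_1s+\dots+a_ps^p$, and define
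$$h_a(t)=\frac1{2\e}\int_{t-\e}^{t+\e}\sign P_a(s)\,ds,\qquad \chi=\min\Big\{1,\frac{|\rho_1-r|}{\e},\dots,\frac{|\rho_p-r|}{\e}\Big\}.$$
Both functions are $\e^{-1}$-Lipschitz and bounded by $1$ in absolute value, and $\chi=0$ on $Z$. Therefore
$$u_a=\chi\cdot(h_a\circ f)\ \mbox{ on }M\setminus Z,\qquad u_a=0\ \mbox{ on }Z,$$
defines a $2\e^{-1}$-Lipschitz function on $M$ with $|u_a|\leq1$ and $u_{-a}=-u_a$.

The map $a\mapsto u_a$ is continuous into $X$. Indeed, if $a_k\to a$, then $\sign P_{a_k}\to\sign P_a$ away from the roots of $P_a$. So $h_{a_k}\to h_a$ everywhere and $h'_{a_k}\to h'_a$ outside a countable set. Hence $u_{a_k}\to u_a$ and $\nabla u_{a_k}\to\nabla u_a$ almost everywhere, and dominated convergence applies.

The energy density of $u_a$ is at most $3/\e$. It vanishes outside the sets
$$\{|\rho_j-r|\leq\e\},\quad j=1,\dots,p,\qquad\mbox{and}\qquad\{|f-z|\leq\e\},\quad z\in\R,\ P_a(z)=0,$$
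because elsewhere $u_a$ is locally constant and equal to $\pm1$. There are at most $2p$ of these sets. An interval of length $2\e$ meets at most one of the intervals $[3rj,3rj+r)$, so by \eqref{shell} each set has volume at most $C\e r^n$. We conclude that
$$E_{\e,g}(u_a)\leq Cp\,r^n\leq Cp^{\frac1{n+1}}\quad\mbox{for all }a\in S^p.$$
For small $\e$ this is less than $E_{\e,g}(0)$, so no $u_a$ is zero. Then $\{u_a:a\in S^p\}$ is a $p$-sweepout by Lemma \ref{topology} (i), and the theorem follows.
\end{proof}

In particular, Theorem \ref{realized} applies to every metric and every $p$.

\section{Equality case}\label{equality}

\subsection{Theorem}\label{no.equal}
{\em If $\ell_p(g)=\ell_{p+1}(g)$ for some $p\in\N$, then $(M,g)$ contains infinitely many minimal hypersurfaces.}

\medskip

Let $B$ be a geodesic ball of $(M,g)$ of radius less than the injectivity radius, and let $\phi:M\to[0,1]$ be a smooth function equal to $1$ on $B$. We consider the metrics
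$$g_t=e^{-2t\phi}g,\qquad t\geq0.$$
The first step is a relative isoperimetric inequality in $B$, obtained by the Modica--Mortola trick \cite{modica}. The condition $L(u)=0$ below should be read as saying that $u$ bisects $B$.

\subsection{Lemma}\label{bisect}
{\em There are an odd continuous function $L:X\to\R$ and a constant $\kappa>0$ such that $E_{\e,g}(u;B)\geq\kappa$ whenever $L(u)=0$ and $0<\e\leq1$.}

\begin{proof}
Let $G(s)=\int_0^s\sqrt{2W}$ and $L(u)=\int_BG(u)\,dV_g$. The function $G$ is odd and $G'$ grows linearly. So $L$ is odd and continuous, and $G(u)\in W^{1,1}(B)$ with
$$|\nabla G(u)|=\sqrt{2W(u)}\,|\nabla u|\leq\frac\e2|\nabla u|^2+\frac{W(u)}\e.$$
If $L(u)=0$, the Poincar\'e inequality gives $\int_B|G(u)|\leq C_B\,E_{\e,g}(u;B)$. We also have $\int_BW(u)\leq E_{\e,g}(u;B)$, since $\e\leq1$. The functions $G$ and $W$ have no common zero and $W\to\infty$ at infinity, so $m=\inf_\R(|G|+W)$ is positive. Adding the two inequalities, we get $m\vol(B)\leq(C_B+1)E_{\e,g}(u;B)$.
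\end{proof}

\subsection{Proposition}\label{gap}
{\em For every $p\in\N$ and $t>0$,
$$e^{-(n+1)t}\,\ell_p(g)\ \leq\ \ell_p(g_t)\ \leq\ \ell_{p+1}(g)-\frac\kappa\sigma(1-e^{-t}).$$}

\begin{proof}
Replacing $g$ by $g_t$ multiplies the gradient term of the energy by $e^{-(n-1)t\phi}$ and the potential term by $e^{-(n+1)t\phi}$. As $n\geq2$, it follows that
\begin{equation}\label{compare}
e^{-(n+1)t}E_{\e,g}(u)\leq E_{\e,g_t}(u)\leq E_{\e,g}(u)-(1-e^{-t})E_{\e,g}(u;B).
\end{equation}
This proves the first inequality.

For the second, let $\e\leq1$ and $c>c_{p+1}(\e,g)$, and consider the open symmetric sets
$$U=\{u:L(u)\neq0\},\qquad V=\{u\neq0:E_{\e,g_t}(u)<c-\kappa(1-e^{-t})\}.$$
By Lemma \ref{bisect} and \eqref{compare}, every $u\neq0$ with $E_{\e,g}(u)<c$ lies in $U$ or in $V$. Hence $U\cup V$ is a $(p+1)$-sweepout, and $V$ is a $p$-sweepout by Lemma \ref{topology} (iii). Thus $c_p(\e,g_t)\leq c-\kappa(1-e^{-t})$. Now let $c$ decrease to $c_{p+1}(\e,g)$ and then let $\e\to0$.
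\end{proof}

\begin{proof}[Proof of Theorem \ref{no.equal}]
Suppose that $(M,g)$ has only finitely many minimal hypersurfaces. Their union is a closed set of measure zero, so we can choose $B$ and $\phi$ with the support $K$ of $\phi$ disjoint from it. Let $\Lambda$ be the set of all linear combinations of their areas with nonnegative integer coefficients. Each bounded interval contains only finitely many elements of $\Lambda$.

Since $\ell_{p+1}(g)=\ell_p(g)$, Proposition \ref{gap} gives
$$e^{-(n+1)t}\,\ell_p(g)\leq\ell_p(g_t)<\ell_p(g)\quad\mbox{for all }t>0.$$
Hence $\ell_p(g_t)\notin\Lambda$ for all small $t>0$. Apply Theorem \ref{realized} to $g_t$. A minimal hypersurface of $g_t$ that avoids $K$ is minimal for $g$ and has the same area in both metrics. So one of the hypersurfaces realizing $\ell_p(g_t)$, say $\Sigma_t$, must meet $K$.

The index of $\Sigma_t$ is at most $p$ and its area is at most $\ell_p(g)$. By Theorem \ref{compactness}, there is a sequence $t_k\to0$ along which $\Sigma_{t_k}$ converges in the Hausdorff distance to a minimal hypersurface of $(M,g)$. The limit meets the compact set $K$, which contradicts the choice of $K$.
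\end{proof}

\section{Proof of Main Theorem}\label{proof.main}

Suppose that both alternatives fail. Then $(M,g)$ has a finite number $N$ of minimal hypersurfaces, and at most $n$ of them can be pairwise disjoint. Let $\alpha>0$ be a lower bound for their areas. By Theorems \ref{no.equal} and \ref{upper.bound},
$$\ell_1(g)<\ell_2(g)<\dots<\ell_p(g)\leq Cp^{\frac1{n+1}}\quad\mbox{for every }p\in\N.$$
By Theorem \ref{realized}, each of these $p$ distinct numbers is a sum of $n$ terms. Every term is either zero or of the form $m|\Sigma|_g$, where $\Sigma$ is one of the $N$ hypersurfaces and $m$ is an integer with $1\leq m\leq C\alpha^{-1}p^{\frac1{n+1}}$. Counting the possible sums, we obtain
$$p\leq\Big(1+NC\alpha^{-1}p^{\frac1{n+1}}\Big)^n.$$
The right-hand side is $O(p^{\frac n{n+1}})$, so this is false for large $p$. \qed

\subsection{Remark:}
The argument gives a little more. Suppose that (i) fails and that the areas of the minimal hypersurfaces take only finitely many values. Then every point $x\in M$ lies on a minimal hypersurface. Indeed, the count above shows that $\ell_p(g)=\ell_{p+1}(g)$ for some $p$, and $\Lambda$ still meets each bounded interval in a finite set. Construct the hypersurfaces $\Sigma_t$ as in the proof of Theorem \ref{no.equal}, with supports $K_i$ shrinking to $x$ and with $t_i$ so small that the deformed metrics converge smoothly to $g$. The limit given by Theorem \ref{compactness} passes through $x$.

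\section{Open problems}

Proposition \ref{gap} is uniform in $p$, but the use of compactness in Theorem \ref{no.equal} is not. We therefore obtain $\ell_{p+1}(g)>\ell_p(g)$ with no lower bound for the difference, and our proof does not remove alternative (i). Song \cite{song} removes it by attaching cylindrical ends to a region bounded by stable minimal hypersurfaces. It would be interesting to know whether his theorem also follows from an inequality like Proposition \ref{gap}, applied to a suitable family of metrics on the closed manifold $M$ itself.

\end{document}
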